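# The Exact Local–Global Trade-Off of Spatially Coupled LDPC Codes with Sub-Block Locality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much global performance a spatially coupled low-density parity-check (SC-LDPC) code must give up to have locally decodable sub-blocks. Consider $(l,r)$-regular codes in which $k\ge2$ of the $l$ checks of each bit are local. On the erasure channel, the best global belief-propagation threshold, over all couplings with vanishing rate loss, solves an explicit area equation. Threshold saturation is attainable for $k=2$ and impossible for $k\ge3$. We prove the same dichotomy on every degraded family of binary memoryless symmetric channels. For an erasure channel that varies across sub-blocks, we find the exact rate up to which semi-global decoding can be made reliable.

## 1. Introduction

Spatial coupling raises the belief-propagation (BP) threshold of a regular LDPC ensemble to its maximum a-posteriori (MAP) threshold [5]. This effect, called threshold saturation, needs long code blocks. Storage devices, however, must serve reads of small data units.

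Ram and Cassuto [1] addressed this conflict with SC-LDPCL codes, whose sub-blocks (SBs) can be decoded on their own. Their Theorem 1 shows that an inner SB of an $(l,r)$-regular coupled protograph has local threshold zero unless at least two of its $l$ check rows are local. They therefore keep $k=l-t\ge2$ rows local and couple the other $t$. The local threshold is then the BP threshold $\epsilon^*(k,r)$ of the $(k,r)$ ensemble, and the global threshold is observed numerically to fall as $k$ grows. In this paper we determine how much of that loss is unavoidable.

### 1.1 Contributions

Let $h_j$ be the BP extrinsic-information transfer (EXIT) function of the $(j,r)$ ensemble on the binary erasure channel (BEC). In Section 3 we prove our main result: the best global threshold compatible with $k$ local rows is the number $\epsilon^\circ$ given by

$$\int_{\epsilon^\circ}^{\epsilon_{\rm MAP}(l,r)}h_l(a)\,da=\int_{\epsilon^*(k,r)}^{\epsilon_{\rm MAP}(k,r)}h_k(a)\,da .$$

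The right side vanishes exactly when $k=2$. The upper bound covers every memory, partition and coupling dimension, including all constructions of [1]. The lower bound comes from a randomized coupling of width $w$, whose threshold is at least $\epsilon^\circ w/(w+t)$.

In Section 4 we turn to binary memoryless symmetric (BMS) channels and show that saturation is again possible if and only if $k=2$. In Section 5 we allow arbitrary coupling checks and find the best rate on the sub-block varying BEC. Below that rate, the failure probability can be made exponentially small in the number of helper SBs.

Two questions remain open. We do not show that $\epsilon^\circ$ is approached by protographs with only $r$ variable nodes per SB. For $k\ge3$ on general BMS channels, we bound the loss from both sides but do not determine it.

### 1.2 Related Work

The closest work is [1] and its sequels. Semi-global thresholds of unit-memory codes are characterized in [2], which also gives lower bounds for Markov-varying channels. Thresholds and cycle counts are optimized jointly in [3], and [12] is a recent survey. To our knowledge, none of these proves saturation with locality or a converse over all couplings. Capacity-achieving uncoupled codes with local decoding are built in [4]. There the local code is irregular and free to be redesigned, whereas we keep the regular local code of [1].

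Our construction applies the randomized coupling of [5] to the coupling rows only. Saturation on BMS channels is due to [6], [7], and our achievability proofs follow the potential and area methods of [7]–[9]. Saturation to a value set by a suboptimal component decoder appears in [13]. The EXIT identities of Section 2 belong to the Maxwell construction [10]. The random marks in Appendix A adapt a device from the study of cores of random graphs [14], [15].

## 2. Preliminaries

### 2.1 Ensembles with Sub-Block Locality

Fix $2\le k<r$. A code has $M$ SBs, each with $r$ columns of $L$ variable nodes (VNs). Each SB has $k$ rows of $L$ *local checks* (LCs), and each row is joined to each column by an independent uniformly random matching. All other checks are *coupling checks* (CCs). The CCs may be arbitrary, provided they are chosen independently of the local graphs.

An *ensemble* is a family of such codes with $L\to\infty$, and with $M$ and the design rate $R$ fixed. Let $P_b(\epsilon)$ be the lower limit of the expected fraction of VNs left erased when BP is run to completion on the whole graph over $\mathrm{BEC}(\epsilon)$. The *global threshold* is $\epsilon_G^*=\sup\{\epsilon:P_b(\epsilon)=0\}$. It is at least the density-evolution (DE) threshold. We prove upper bounds for $\epsilon^*_G$ and lower bounds for the DE threshold, so our results hold for both.

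**Definition 1.** Let $t\ge1$ and $l=k+t<r$. An ensemble is *$(l,r,t)$-regular* if:

1. every VN has $t$ edges to CCs;
2. every CC has degree at most $r$;
3. for each fixed radius, the expected fraction of nodes whose neighborhood contains a cycle tends to zero.

Its *rate loss* is $\eta=1-l/r-R\ge0$.

Random lifts of the protographs in [1, Constructions 1 and 2] are $(l,r,t)$-regular.

### 2.2 EXIT Functions and Areas

For $2\le j<r$ define

$$g(x)=1-(1-x)^{r-1},\qquad P(x)=\int_0^x\sigma g'(\sigma)\,d\sigma,\qquad S_j(x)=jP(x)-xg(x).$$

If $Y\sim\mathrm{Bin}(r,x)$, then $\Pr(Y\ge2)=rP(x)$ and $\mathbb E[Y1_{Y\ge2}]=rxg(x)$.

We have $S_j'=(j-1)xg'-g$, and the ratio $g/(xg')=\frac1{r-1}\sum_{i=0}^{r-2}(1-x)^{-i}$ increases from $1$ to $\infty$. Hence $S_j$ increases up to a point $x_j^*$ and then decreases, with $0=x_2^*<x_3^*<\cdots$. Put

$$\omega_j=S_j(x_j^*),\qquad\text{so that}\qquad 0=\omega_2<\omega_3<\cdots .$$

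Since $dS_j=-g^j\,d(x/g^{j-1})$, the function $x/g(x)^{j-1}$ decreases up to $x_j^*$ and then increases. Its infimum is $\epsilon^*(j,r)$.

Let $x_j(a)$ be the largest solution in $[0,1]$ of $x=ag(x)^{j-1}$. Put $h_j(a)=g(x_j(a))^j$ and $A_j(a)=\int_0^ah_j$. The function $h_j$ is non-decreasing and vanishes below $\epsilon^*(j,r)$. The formula for $dS_j$ gives

$$A_j(a)=\omega_j-S_j(x_j(a)),\qquad a\ge\epsilon^*(j,r).\tag{1}$$

The MAP threshold is the largest solution of $A_j(\epsilon)=\omega_j$ [10], [5].

**Definition 2.** Let $\epsilon^\circ=\epsilon^\circ(l,r,t)$ be the unique solution of $A_l(\epsilon^\circ)=\omega_l-\omega_k$.

This is the equation of Section 1.1. By (1),

$$S_l(x_l(\epsilon))-\omega_k=\int_\epsilon^{\epsilon^\circ}h_l(a)\,da,\qquad\epsilon\ge\epsilon^*(l,r).\tag{2}$$

## 3. The Local–Global Trade-Off on the BEC

### 3.1 An Upper Bound for All Couplings

On the BEC, BP is equivalent to *peeling*: a check with one unresolved neighbor resolves that neighbor. Call a check *active* if it has an unresolved neighbor. The *surplus* of an SB is its number of active LCs minus its number of unresolved VNs, divided by $rL$. We show that every SB must pass through a state of surplus at least about $\omega_k$, and that only the CCs can bring it there.

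**Lemma 1.** Let $N$ be a sum of $r$ independent Bernoulli variables with arbitrary means, and let $y\in[0,1)$. If $\mathbb E[N1_{N\ge2}]\le ryg(y)$, then $\mathbb E(N-1)^+\le ryg(y)-rP(y)$.

*Proof.* See Appendix A. ∎

Suppose that all VNs of an SB are resolved one at a time. The order is *admissible* if each choice depends only on:

- the earlier choices;
- which VNs have so far been the sole unresolved neighbor of an LC;
- randomness independent of the local graph of this SB.

**Lemma 2.** For an admissible order, the following holds with probability tending to one. If at some stage the SB has surplus $D$ and more than $rLx_k^*g(x_k^*)$ unresolved VNs, then at least $rL(\omega_k-D-o(1))$ of these VNs are later resolved by something other than an LC.

*Proof.* See Appendix A. ∎

**Theorem 1.** Every $(l,r,t)$-regular ensemble with rate loss $\eta$ satisfies

$$P_b(\epsilon)\ge\int_{\epsilon^\circ}^{\epsilon}h_l(a)\,da-\eta\qquad\text{for all }\epsilon>\epsilon^\circ .$$

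In particular, $\epsilon_G^*\le\epsilon^\circ+\eta/h_l(\epsilon^\circ)$.

*Proof.* Let $x=x_l(\epsilon)$, so $x>x_k^*$. We resolve the VNs in three phases.

*Phase 1.* Resolve the unerased VNs. Fill every CC up to degree $r$ with dummy neighbors. Resolve each dummy at an independent random round, so that it is still unresolved after round $\ell$ with probability equal to the $\ell$-th iterate of $(l,r)$ DE. Run $\ell$ parallel rounds of peeling.

On tree-like neighborhoods the messages now follow $(l,r)$ DE exactly. As $\ell\to\infty$, a VN is unresolved with probability tending to $xg(x)$. In this limit a check has an unresolved neighbor exactly when at least two of its incoming messages are erasures, which has probability $rP(x)$. Degrees are bounded, so the counts concentrate by Chebyshev's inequality.

Let $L\to\infty$ and then $\ell\to\infty$. Up to vanishing relative errors, each SB has $rLxg(x)$ unresolved VNs and surplus $S_k(x)$. Of the $rLM(t/r+\eta)$ CCs, at most $rLM(tP(x)+\eta)$ are active.

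*Phase 2.* Discard the dummies and peel until no step is possible. The VNs that remain are exactly those left erased by BP.

*Phase 3.* Reveal the remaining VNs in a fixed order.

With ties broken by index, the resulting order is admissible for every SB. By Lemma 2, at least $rLM(\omega_k-S_k(x)-o(1))$ VNs are resolved after Phase 1 by a CC or by being revealed. A CC resolves at most one of them, and only if it was active at the end of Phase 1. Therefore

$$P_b(\epsilon)\ge\omega_k-S_k(x)-tP(x)-\eta=\omega_k-S_l(x)-\eta .$$

Now apply (2) and the monotonicity of $h_l$. ∎

**Remark 1.** The proof uses that the local graph is a uniformly random lift, as in [1]. It does not apply to SBs that are themselves spatially coupled chains.

### 3.2 A Matching Construction

**Construction 1.** The inputs are $t$, a CC degree $q$, a width $w$, a length $J$ and a group size $G$. Let $L$ be a multiple of $qw^{q+t}$.

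1. Place $G$ SBs at each position $m\in\{1,\dots,J\}$, so $M=GJ$.
2. Give each VN $t$ coupling sockets with offsets in $\{0,\dots,w-1\}$. In every column, use all $w^t$ offset patterns equally often. A VN socket at position $m$ with offset $\tau$ has type $(m,\tau)$.
3. At each position $i\in\{1,\dots,J+w-1\}$, place $GtrL/q$ CCs with $q$ sockets each, using all $w^q$ offset patterns equally often. A CC socket with offset $\tau$ has type $(i-\tau,\tau)$. Delete it if $i-\tau\notin\{1,\dots,J\}$.
4. For each type, match its $GtrL/w$ VN sockets to its $GtrL/w$ CC sockets uniformly at random.

The design rate is

$$R=1-\frac kr-\frac tq\Big(1+\frac{w-1}J\Big).\tag{3}$$

Until Section 5 we take $q=r$ and $G=1$. The ensemble is then $(l,r,t)$-regular with $\eta=t(w-1)/(rM)$.

Let $x_m$ and $z_m$ be the erasure probabilities sent from position $m$ to LCs and to CCs, with $z_m=0$ outside the chain. The probability received from a CC is

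$$v_m=\frac1w\sum_{\tau=0}^{w-1}g(\bar z_{m+\tau}),\qquad\bar z_i=\frac1w\sum_{\tau=0}^{w-1}z_{i-\tau}.\tag{4}$$

Starting from all ones, DE iterates

$$x_m\leftarrow\epsilon v_m^tg(x_m)^{k-1},\qquad z_m\leftarrow\epsilon v_m^{t-1}g(x_m)^k.\tag{5}$$

The iterates decrease to a fixed point, at which $x_m=x_k(\epsilon v_m^t)$. Indeed, by induction every solution of $x=\epsilon v_m^tg(x)^{k-1}$ stays below the iterates of $x_m$.

The next lemma requires no continuity of the map from $v_m$ to $z_m$. This matters because $h_k$ jumps when $k\ge3$.

**Lemma 3.** Let $(z_m)_{m\in\mathbb Z}$ be non-decreasing in $[0,1]$, with $z_m=0$ for $m\le0$ and $z_m\to z$. Define $v_m$ by (4). Then

$$P(z)\le\sum_mz_m(v_{m+1}-v_m)+\frac{zg(z)}w .$$

*Proof.* Put $y_i=g(\bar z_i)$. Since $\bar z_i$ increases from $0$ to $z$, we have $P(z)\le\sum_i\bar z_{i+1}(y_{i+1}-y_i)$. Also $\bar z_{i+1}\le\bar z_i+z/w$. Finally, exchanging the order of summation gives $\sum_i\bar z_i(y_{i+1}-y_i)=\sum_mz_m(v_{m+1}-v_m)$. ∎

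**Theorem 2.** For every $M$ and $w$, the DE threshold of Construction 1 is at least $\dfrac w{w+t}\,\epsilon^\circ$.

*Proof.* Suppose DE does not converge to zero at some $\epsilon<\epsilon^\circ$. Extend the chain to $J=\infty$. By induction on the iterations, this can only increase the messages, and it makes them non-decreasing in $m$.

At the resulting fixed point, let $x$ and $z>0$ be the limits of $x_m$ and $z_m$ as $m\to\infty$. By (5), both $xg(x)$ and $zg(z)$ equal $\epsilon g(z)^tg(x)^k$. Hence $x=z$ and $x=\epsilon g(x)^{l-1}$.

For $m\ge1$ we have $z_m=\epsilon v_m^{t-1}h_k(\epsilon v_m^t)$. Since $h_k$ is non-decreasing,

$$t\,z_m(v_{m+1}-v_m)\le A_k(\epsilon v_{m+1}^t)-A_k(\epsilon v_m^t).$$

For large $m$ we have $x_m>0$, so (1) bounds the sum of the right sides by $\omega_k-S_k(x)$. Lemma 3 then gives

$$S_l(x)\le\omega_k+\frac tw\,xg(x).$$

Let $x^+=x_l(\epsilon)\ge x$. On $[x,x^+]$ we have $\sigma\le\epsilon g(\sigma)^{l-1}$, so $lP(\sigma)-\epsilon g(\sigma)^l$ is non-increasing there. This function equals $S_l$ at both ends, so $S_l(x^+)\le S_l(x)$. Also $xg(x)\le x^+g(x^+)=\epsilon h_l(\epsilon)$. By (2),

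$$(\epsilon^\circ-\epsilon)h_l(\epsilon)\le S_l(x^+)-\omega_k\le\frac tw\,\epsilon h_l(\epsilon).$$

Since $h_l(\epsilon)>0$, we get $\epsilon\ge\epsilon^\circ w/(w+t)$. ∎

Letting $M\to\infty$ and then $w\to\infty$, Theorems 1 and 2 give the main result.

**Corollary 1 (Exact trade-off).** Let $3\le l<r$ and $1\le t\le l-2$. As $\eta\downarrow0$, the supremum of $\epsilon^*_G$ over $(l,r,t)$-regular ensembles with rate loss at most $\eta$ tends to $\epsilon^\circ(l,r,t)$. This value is strictly increasing in $t$. It equals $\epsilon_{\rm MAP}(l,r)$ if and only if $t=l-2$.

**Example 1.** Table 1 compares $\epsilon^\circ$, evaluated numerically, with the best global thresholds reported in [1]. The latter are for finite $M$, and hence for rates below $1-l/r$. For $(l,r)=(4,16)$, two local rows cost nothing. A third raises the local threshold from $0.0667$ to $0.1568$ and lowers the optimal global threshold by $0.0135$.

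*Table 1: Local and global thresholds.*

| $(l,r,t)$ | Local | Global in [1] | $\epsilon^\circ$ | $\epsilon_{\rm MAP}(l,r)$ |
|---|---|---|---|---|
| $(3,6,1)$ | 0.2000 | 0.4772 | 0.4882 | 0.4882 |
| $(4,8,2)$ | 0.1429 | 0.4864 | 0.4977 | 0.4977 |
| $(5,12,3)$ | 0.0909 | 0.375 | 0.4160 | 0.4160 |
| $(4,16,2)$ | 0.0667 | 0.2313 | 0.2469 | 0.2469 |
| $(4,16,1)$ | 0.1568 | 0.2119 | 0.2334 | 0.2469 |

## 4. General BMS Channels

Channels and messages are now symmetric log-likelihood densities. We write $ab$ for the variable-node convolution, $a\boxplus b$ for the check-node convolution, and $g(a)=a^{\boxplus(r-1)}$. We write $a\preceq b$ if $b$ is degraded with respect to $a$. The least and greatest densities are $\Delta_\infty$ and $\Delta_0$, and $H$ is the entropy. Put

$$s_n(a)=\int\big(1-\tanh^{2n}(\alpha/2)\big)\,a(d\alpha),\qquad\gamma_n=\frac1{2n(2n-1)\ln2},\qquad\sum_{n\ge1}\gamma_n=1.$$

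**Fact 1** ([7, Section II], [11, Chapter 4]).

1. The space of densities is compact, both convolutions and $H$ are continuous, and monotone sequences converge. The order is preserved by convolutions, mixtures and limits, and $H$ is strictly increasing.
2. If $a\preceq b$, then $a$ gives no larger a mean than $b$ to any concave non-increasing function of $|\tanh(\alpha/2)|$. In particular $s_n(a)\le s_n(b)$. Moreover, $1-s_n$ is multiplicative under $\boxplus$, so $s_n(g(a))=g(s_n(a))$.
3. $H(a)=\sum_n\gamma_ns_n(a)$. By the duality rule $H(ab)+H(a\boxplus b)=H(a)+H(b)$, it follows that
$$H(ab)=\sum_n\gamma_ns_n(a)s_n(b).\tag{6}$$
4. The Bhattacharyya parameter satisfies $B(ab)=B(a)B(b)$. Expanding $\sqrt{1-\tanh^2(\alpha/2)}$ gives $B=\sum_n\beta_ns_n$, with $\beta_n>0$ and $\sum_n\beta_n=1$. Hence $s_1\le B$ and $B(a\boxplus b)\le B(a)+B(b)$.

We extend (6) bilinearly to signed combinations of densities. For a scalar function $\varphi$ write $\varphi[a]=\sum_n\gamma_n\varphi(s_n(a))$. For example, $S_j[a]=jP[a]-H(a\,g(a))$.

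**Definition 3.** For a channel $c$, let

$$\Gamma(c)=\min\{S_l[\xi]:\ \xi=c\,g(\xi)^{l-1},\ \xi\ne\Delta_\infty\},$$

with $\Gamma(c)=\infty$ if there is no such $\xi$.

Since $l\ge3$, each such $\xi$ satisfies $B(\xi)\le((r-1)B(\xi))^2$, so $B(\xi)\ge(r-1)^{-2}$. The minimum is therefore over a compact set. The number $S_l[\xi]$ is the potential of [7] at $\xi$.

In this section ensembles are of *multi-edge type* [11, Chapter 7]. There are finitely many node classes and edge types, and the sockets of each type are matched uniformly at random. The local edges of one SB, row and column form one type. Protograph ensembles and Construction 1 are of this kind. An ensemble *decodes* $c$ if all its DE message densities converge to $\Delta_\infty$.

**Theorem 3.** Let $c$ be any BMS channel.

(a) Construction 1 decodes $c$ whenever $\Gamma(c)>\omega_k+t/w$.

(b) If an $(l,r,t)$-regular ensemble with rate loss $\eta$ decodes $c$, then for every $c'\succeq c$,
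$$\Gamma(c')+H(c')-H(c)\ge\kappa-(r^2+1)\eta .$$
Here $\kappa=0$ for $k=2$. For $k\ge3$, $\kappa$ is a positive constant depending only on $r$.

*Proof.* See Appendices B and C. ∎

By Theorem 1, the constant $\omega_k$ in (a) cannot be lowered, even on the BEC.

Let $(c_\chi)_{0\le\chi\le1}$ be a family ordered by degradation with $H(c_\chi)=\chi$, and put $\chi_{\rm pot}=\inf\{\chi:\Gamma(c_\chi)\le0\}$. This is at least the potential threshold to which classical SC-LDPC ensembles are shown to saturate in [7]. Let $\chi^\circ$ be the supremum of those $\chi$ for which $c_\chi$ is decoded by $(l,r,t)$-regular ensembles with arbitrarily small rate loss.

**Corollary 2.** If $k=2$, then $\chi^\circ=\chi_{\rm pot}$. If $k\ge3$, then $\chi^\circ\le\chi_{\rm pot}-\kappa$.

*Proof.* Let $\chi>\chi_{\rm pot}$. Choose $\chi'<\chi$ and a fixed point $\xi\ne\Delta_\infty$ for $c_{\chi'}$ with $S_l[\xi]\le0$. By (6), $lP[\xi]-H(c_\chi g(\xi)^l)<0$. Lemma 5 of Appendix B, applied to $(\xi,\dots,\xi)$, gives $\Gamma(c_\chi)<0$. Part (b) with $c'=c$ then shows $\chi^\circ\le\chi_{\rm pot}$.

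For $k=2$, part (a) gives the reverse inequality because $\omega_2=0$. For $k\ge3$, apply (b) with $c'=c_{\chi'}$, where $\Gamma(c_{\chi'})\le0$ and $\chi'$ tends to $\chi_{\rm pot}$. ∎

**Remark 2.** For $k=2$, local DE satisfies $B(c\,g(x))\le(r-1)B(c)B(x)$. One ensemble thus saturates globally and decodes locally on every BMS channel with $B(c)<1/(r-1)$.

## 5. Analysis Over the Sub-Block Varying BEC

Let SB $m$ pass through $\mathrm{BEC}(E_m)$, where the $E_m$ are i.i.d. copies of a random variable $E\in[0,1]$. Given these values, an SB *fails* if its expected fraction of unresolved VNs does not tend to zero as $L\to\infty$. Theorem 4 of [1] bounds from below the success probability of decoding a target SB with $d$ helper SBs. We find exactly when this probability can approach one. The CCs now have unrestricted degrees, and the decoder may iterate among the SBs it reads.

**Theorem 4.** Let $R^*=1-k/r-\mathbb E[A_k(E)]$.

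(a) In every ensemble of design rate $R$, a uniformly chosen SB fails with probability at least $R-R^*$, even under global BP decoding.

(b) Let $0\le R<R^*$ and $\delta=(R^*-R)/4$. There are $t,q,w,J$ such that, for every $G$, Construction 1 has design rate at least $R$ and no SB fails with probability at least $1-2Je^{-2\delta^2G}$.

Placing independent copies of the code in (b) side by side gives an arbitrarily long block. Each target SB is then decoded with $d=GJ-1$ helpers, and its failure probability is exponentially small in $d$.

*Proof.* (a) Fix the $E_m$. Repeat the proof of Theorem 1, using only LCs in Phase 1, so that no assumption on the CCs is needed. An SB with $E_m>\epsilon^*(k,r)$ ends Phase 1 with surplus $S_k(x_k(E_m))+o(1)$, and $x_k(E_m)>x_k^*$. By Lemma 2 and (1), at least $rL(A_k(E_m)-o(1))$ of its VNs are resolved by CCs or revealed. For the other SBs, $A_k(E_m)=0$.

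There are $rLM(1-k/r-R)$ CCs. Hence the fraction of failing SBs is at least $\frac1M\sum_mA_k(E_m)-(1-k/r-R)$. Take expectations.

(b) Put $\rho=\mathbb E[A_k(E)]+3\delta<1$ and $q=\lceil t/\rho\rceil$. Let $g_q$ and $P_q$ be $g$ and $P$ with $q$ in place of $r$. Both (4) and Lemma 3 hold with these functions. At the DE limit, $z_m$ is the average, over the $G$ SBs at position $m$, of $f_e(v_m)$, where $e$ is the erasure probability of the SB and

$$f_e(v)=e\,v^{t-1}h_k(ev^t).$$

We use the Dvoretzky–Kiefer–Wolfowitz inequality [16]: the empirical distribution function of $G$ samples is uniformly within $\delta$ of the true one, except with probability $2e^{-2\delta^2G}$. Assume this holds at all $J$ positions. Since $f_e(v)$ is monotone in $e$ with values in $[0,v^{t-1}]$,

$$z_m\le f(v_m),\qquad\text{where }f(v)=\mathbb E[f_E(v)]+\delta v^{t-1}.$$

The function $f$ is non-decreasing. The inequality therefore persists when $z_m$ is replaced by $\max_{i\le m}z_i$ and $v_m$ is recomputed. With $z=\max_mz_m$, Lemma 3 gives

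$$tP_q(z)\le t\int_0^1f(v)\,dv+\frac tw=\mathbb E[A_k(E)]+\delta+\frac tw.\tag{7}$$

Suppose $z>0$, and write $y=g_q(z)$. Then $z\le y^{t-1}$ and $y\le qz$, so $y\ge q^{-1/(t-2)}$. This lower bound tends to $1$ as $t\to\infty$. Moreover,

$$qP_q(z)=1-(1-y)\big(1+(q-1)z\big)\ge1-(1-y)\Big(1+\ln\frac1{1-y}\Big).$$

Thus $tP_q(z)\to\rho$, uniformly over the possible $z>0$. Fix $t$ so large that $tP_q(z)>\rho-\delta$, and take $w\ge t/\delta$. This contradicts (7), so $z=0$ and no SB fails. For $J\ge w/\delta$, the rate (3) is at least $1-k/r-\rho-\delta=R$. ∎

**Example 2.** Let $r=12$ and $E\sim\mathrm{Unif}[0,0.4]$. For codes of rate $7/12$ with $k=4,3,2$, the success bounds in [1] level off near $0.81$, $0.90$ and $0.92$. From $A_k(a)\le(a-\epsilon^*(k,12))^+$ we get $R^*>0.64$, $0.70$ and $0.71$, respectively. The same local codes therefore admit success probability tending to one, at a higher rate. The price is a larger CC degree and iteration among the helpers.

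## Appendix A. Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* We have $\mathbb E(N-1)^+=\mathbb E[N1_{N\ge2}]-\Pr(N\ge2)$. The claim is immediate if $\Pr(N\ge2)\ge rP(y)$ or $\Pr(N\ge2)=0$. Otherwise choose $y'\in(0,y)$ such that $Y\sim\mathrm{Bin}(r,y')$ has $\Pr(Y\ge2)=\Pr(N\ge2)$.

The generating polynomial of $N$ has only real roots. By Newton's inequalities, the sequence $\Pr(N=n)/\binom rn$ is log-concave, and it has no internal zeros. The same is then true of $\Pr(N=n)/\Pr(Y=n)$. Hence the set on which

$$d_n=\Pr(N=n)-\Pr(Y=n)$$

is non-negative is an interval. It contains $0$ or $1$, because $d_0+d_1=0$. Let $n_0$ be its right end. Since $\sum_{n\ge2}d_n=0$,

$$\sum_{n\ge2}(n-1)d_n=\sum_{n\ge2}(n-n_0)d_n\le0.$$

Thus $\mathbb E(N-1)^+\le\mathbb E(Y-1)^+$. The right side increases with $y'$ and equals $ryg(y)-rP(y)$ at $y'=y$. ∎

*Proof of Lemma 2.* Resolving a VN by an LC deactivates that LC, so the surplus does not increase. Any other step increases it by at most $1/(rL)$. It therefore suffices to show that the surplus is at least $\omega_k-o(1)$ when exactly $V=\lfloor rLx_k^*g(x_k^*)\rfloor$ VNs remain.

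Fix one row and condition on the other rows and on the outside randomness. Call an LC of this row *heavy* if it has at least two unresolved neighbors. Expose an edge of the row when its VN is resolved, or when its LC ceases to be heavy. The next choice in an admissible order depends only on exposed edges. Hence the unexposed parts of the $r$ matchings remain independent and uniform.

We may therefore generate the row as follows. Give every socket $(c,j)$, for LC $c$ and column $j$, an independent uniform mark in $[0,1]$. When a VN of column $j$ with an unexposed edge is resolved, attach it to the unexposed column-$j$ socket of largest mark. By symmetry, this socket is uniform among the unexposed ones. If its LC ceases to be heavy, attach the last socket of that LC to a uniformly chosen unexposed VN of the appropriate column.

Let $y_j$ be the last mark selected in column $j$ by the largest-mark rule, with $y_j=1$ initially. Let $N_c(y)$ be the number of $j$ for which the mark of $(c,j)$ is below $y_j$. The selected sockets of column $j$ have marks at least $y_j$, and its unexposed sockets have marks below $y_j$. Hence a heavy LC has exactly $N_c(y)$ unresolved neighbors. Any other LC has $r-1$ selected sockets, so $N_c(y)\le1$. The row thus satisfies

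$$\sum_cN_c(y)1_{N_c(y)\ge2}\le V,\qquad\#\{\text{active LCs}\}=V-\sum_c(N_c(y)-1)^+.$$

By the multivariate Glivenko–Cantelli theorem, both sums divided by $L$ converge to their expectations, uniformly in $y\in[0,1]^r$. For fixed $y$, $N_c(y)$ is a sum of $r$ independent Bernoulli variables. Lemma 1, with parameter $x_k^*+o(1)$, shows that the row has at least $rLP(x_k^*)-o(L)$ active LCs. Summing over the $k$ rows gives surplus at least $S_k(x_k^*)-o(1)=\omega_k-o(1)$. ∎

## Appendix B. Proof of Theorem 3(a)

For $a\preceq a'$ and any density $b$, expand $a'^j-a^j=\sum_{i<j}a'^{\,i}a^{j-1-i}(a'-a)$. Then (6) gives

$$H(ba'^j)-H(ba^j)\ge jH\big(ba^{j-1}(a'-a)\big).\tag{8}$$

Let $\Lambda(\sigma)=\int_0^\sigma(-S_k')^+$. This function is non-decreasing, and $0\le\Lambda\le\omega_k-S_k$. It plays the role that $A_k$ played on the BEC.

**Lemma 4.** Let $b_0\preceq b_1$, and let $x_i$ be the greatest solution of $x=b_i\,g(x)^{k-1}$. Then

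$$I:=H\big((b_1-b_0)g(x_0)^k\big)\le\Lambda[x_1]-\Lambda[x_0].$$

*Proof.* Put $b_\theta=(1-\theta)b_0+\theta b_1$. Let $x_\theta$ be the greatest solution for $b_\theta$, and let $u_\theta=g(x_\theta)$. These densities increase with $\theta$. For $\theta<\theta'$, (6) and then (8) give

$$\begin{aligned}(\theta'-\theta)I&\le H\big((b_{\theta'}-b_\theta)u_\theta u_{\theta'}^{k-1}\big)=H(x_{\theta'}u_\theta)-H\big(b_\theta u_\theta u_{\theta'}^{k-1}\big)\\&\le H\big((x_{\theta'}-x_\theta)u_\theta\big)-(k-1)H\big(x_\theta(u_{\theta'}-u_\theta)\big).\end{aligned}$$

Expand the last line by (6), writing $\sigma_n(\theta)=s_n(x_\theta)$. Fix $n_0$. The terms with $n>n_0$ contribute at most $\zeta(\theta')-\zeta(\theta)$, where $\zeta=\sum_{n>n_0}\gamma_n\sigma_n$.

The monotone functions $\sigma_n$ and $\zeta$ are differentiable almost everywhere. Divide by $\theta'-\theta$ and let $\theta'\downarrow\theta$. For almost every $\theta$,

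$$I\le\sum_{n\le n_0}\gamma_n\big(g(\sigma_n)-(k-1)\sigma_ng'(\sigma_n)\big)\dot\sigma_n+\dot\zeta\le\frac d{d\theta}\Big(\sum_{n\le n_0}\gamma_n\Lambda(\sigma_n)+\zeta\Big).$$

The function in the last bracket is non-decreasing, so the integral of its derivative is at most its increment. Integrate over $[0,1]$ and let $n_0\to\infty$. ∎

Unlike on the BEC, we do not know that local and coupling messages coincide at a fixed point. The next lemma circumvents this. For $\underline x=(x_1,\dots,x_l)$ put

$$T_i(\underline x)=c\prod_{j\ne i}g(x_j),\qquad U(\underline x)=\sum_iP[x_i]-H\Big(c\prod_ig(x_i)\Big).$$

**Lemma 5.** If $x_i\preceq T_i(\underline x)$ for all $i$, then there is a solution of $\xi=c\,g(\xi)^{l-1}$ with $\xi\succeq x_i$ for all $i$ and $S_l[\xi]\le U(\underline x)$.

*Proof.* Consider an increasing line segment $\underline x(\theta)$, and let $u_i=g(x_i(\theta))$. Then $s_n(\dot u_i)\ge0$. Since $P'(\sigma)=\sigma g'(\sigma)$, (6) gives

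$$\dot U=\sum_iH\big((x_i-T_i)\,\dot u_i\big).\tag{9}$$

On the segment from $\underline x$ to $T(\underline x)$ we have $\underline x(\theta)\preceq T(\underline x)\preceq T(\underline x(\theta))$, so $\dot U\le0$. Iterating $T$ thus leads upward to a fixed point without increasing $U$.

It follows that the set $K$ of fixed points $\underline y\succeq\underline x$ with $U(\underline y)\le U(\underline x)$ is non-empty. It is also compact. Choose $\underline y\in K$ maximizing $\sum_iH(y_i)$.

Fix $i\ne j$ and put $b=c\prod_{n\ne i,j}g(y_n)$, so that $y_i=b\,g(y_j)$ and $y_j=b\,g(y_i)$. Iterating these two equations from $(\Delta_0,\Delta_0)$ shows that the greatest solution $y^*$ of $y=b\,g(y)$ dominates $y_i$ and $y_j$. Move $y_i$ and $y_j$ linearly to $y^*$, keeping the other entries fixed. Along this segment,

$$y_i(\theta)=b\,\bar u_j,\qquad T_i=b\,u_j,\qquad\text{where }\bar u_j=(1-\theta)g(y_j)+\theta g(y^*).$$

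The $i$-th term of (9) is therefore

$$H\big((\bar u_j-u_j)\cdot b\dot u_i\big)=\sum_n\gamma_n\,s_n(\bar u_j-u_j)\,s_n(b\dot u_i).$$

Here $s_n(\bar u_j-u_j)\le0$ because the scalar function $g$ is concave. Also $s_n(b\dot u_i)\ge0$ because $bu_i$ increases with $\theta$. The $j$-th term is treated in the same way, so $U$ does not increase.

The endpoint $\underline y'$ satisfies $\underline y'\preceq T(\underline y')$, so it lies below an element of $K$. Maximality and the strict monotonicity of $H$ force $y_i=y_j=y^*$. Hence all entries of $\underline y$ equal one density $\xi$, and $U(\underline y)=S_l[\xi]$. ∎

We now prove (a). DE is given by (4) and (5) with densities, and with $c$ in place of $\epsilon$. Suppose it does not converge to $\Delta_\infty$. As in Theorem 2, pass to $J=\infty$. We obtain a fixed point that is increasing in $m$, with limits $x$ and $z\ne\Delta_\infty$. Each $x_m$ is the greatest local solution for the channel $b_m=cv_m^t$.

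Apply Lemma 3 to each sequence $s_n(z_m)$ and average with the weights $\gamma_n$. This gives

$$P[z]\le\sum_{m\ge1}H\big(z_m(v_{m+1}-v_m)\big)+\frac1w .$$

By (8) and Lemma 4,

$$tH\big(z_m(v_{m+1}-v_m)\big)\le H\big((b_{m+1}-b_m)g(x_m)^k\big)\le\Lambda[x_{m+1}]-\Lambda[x_m].$$

Hence $tP[z]\le\Lambda[x]+t/w\le\omega_k-S_k[x]+t/w$.

The tuple with $k$ entries $x$ and $t$ entries $z$ is a fixed point of $T$. Its value of $U$ is $S_k[x]+tP[z]\le\omega_k+t/w$. Lemma 5 now gives $\Gamma(c)\le\omega_k+t/w$. ∎

## Appendix C. Proof of Theorem 3(b)

*A potential for the whole graph.* Give each node class and each edge type a weight $\mu$, equal to its size divided by $rLM$. Let $\underline x=(x_e)$ list the VN-to-check densities by edge type. Let $u_e(\underline x)$ be the resulting check-to-VN densities, and $T_e(\underline x)$ the updated VN-to-check densities.

For a check class $\nu$, let $p_{\nu,n}$ be the probability of at least two successes in independent trials, one per socket, with success probabilities $s_n(x_e)$. Define

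$$\mathcal U(\underline x)=\sum_{\text{check classes }\nu}\mu_\nu\sum_n\gamma_np_{\nu,n}-\sum_{\text{VN classes }\nu}\mu_\nu H\Big(c\prod_{\text{sockets of }\nu}u_e\Big).$$

For trials with success probabilities $\sigma_i$, the differential of the probability of at least two successes is $\sum_i\sigma_i\,d\big(1-\prod_{j\ne i}(1-\sigma_j)\big)$. Together with (6), this gives

$$d\,\mathcal U=\sum_e\mu_e\sum_n\gamma_n\,s_n(x_e-T_e)\,ds_n(u_e).\tag{10}$$

*The starting point.* We may assume that $\Gamma(c')$ is finite. Let $\xi$ attain it, and set $x_e=\xi$ for all $e$. Check degrees are at most $r$ and $c\preceq c'$, so $T(\underline x)\preceq\underline x$.

The checks have total weight $l/r+\eta$, so the first sum in $\mathcal U$ is at most $lP[\xi]+\eta$. Checks of degree below $r$ have total weight at most $r\eta$, and their edges have weight at most $r^2\eta$. The second sum is therefore at least $H(c\,g(\xi)^l)-r^2\eta$. By (6),

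$$\mathcal U(\underline x)\le\Gamma(c')+H(c')-H(c)+(r^2+1)\eta.\tag{11}$$

Since the ensemble decodes $c$, the iterates of $T$ from $\underline x$ decrease to $\Delta_\infty$, where $\mathcal U=0$. Join consecutive iterates by line segments. Along this path $T_e\preceq x_e$ and $u_e$ decreases. By (10), the initial value of $\mathcal U$ is a sum of non-negative integrals,

$$\mathcal U(\underline x)=\sum_{e,n}\mu_e\gamma_n\int s_n(x_e-T_e)\,\big(-ds_n(u_e)\big).\tag{12}$$

This proves the case $k=2$.

*A positive contribution from each SB.* Let $k\ge3$. The function $2n^2(1-D^2)-(1-D^{2n})$ is concave and non-increasing on $[0,1]$. Hence, for $a\preceq a'$,

$$B(a')-B(a)\le\sum_n\beta_n\min\{1,\,2n^2s_1(a'-a)\}.$$

So for each $\lambda>0$ there is $\psi(\lambda)>0$ such that $B(a')-B(a)\ge\lambda$ implies $s_1(a'-a)\ge\psi(\lambda)$.

Fix an SB. By symmetry its $k$ rows carry the same densities $x_1,\dots,x_r$. Each $B(x_j)$ decreases continuously to $0$ from $B(\xi)$, which exceeds $\lambda:=1/(4r^2)$.

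Consider the first time at which the second largest of these values equals $\lambda$. Two indices then have value at least $\lambda$, and all the others have value at most $\lambda$. Of these two, let $i$ be the first to reach $\lambda/2$, and let $j$ be the other. From that time on, take the stretch of the path on which $B(x_i)$ falls from $\lambda$ to $\lambda/2$.

On this stretch $B(x_j)\ge\lambda/2$, and every other index has value at most $\lambda$. Since $k\ge3$,

$$B(T_j)\le B(u_j)^2\le(r\lambda)^2=\lambda/4.$$

Hence $s_1(x_j-T_j)\ge\psi(\lambda/4)$ throughout the stretch. Meanwhile $s_1(x_i)$ falls by at least $\psi(\lambda/2)$. Since $s_1\le B$, the value $s_1(u_j)$ falls by at least $(1-\lambda)^{r-2}\psi(\lambda/2)$.

A local edge type has weight $1/(rM)$. Keeping one term of (12) for each of the $M$ SBs gives

$$\mathcal U(\underline x)\ge\kappa:=\frac{\gamma_1}r(1-\lambda)^{r-2}\psi(\lambda/2)\psi(\lambda/4)>0.$$

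Combining this with (11) completes the proof. ∎
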